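\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fancybox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Logarithmic modules for $\W(p)_Q$]{Logarithmic modules of large nilpotent rank for the vertex operator algebras $\W(p)_Q$}
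\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a root lattice of type ADE with $N$ positive roots. For every $p\ge 2$ we construct logarithmic modules for the higher rank triplet algebra $\W(p)_Q$ and compute their $L(0)$--nilpotent rank. This rank reaches $N+1$ once $p$ is at least the Coxeter number. The bound $\mathrm{rank}(Q)+1$ conjectured by Adamovi\'c and Milas fails in every case of rank at least two, except possibly $(Q,p)=(A_2,2)$. The modules come from deforming lattice modules by Li's $\Delta$-operator and gluing them with screening currents. For $p$ at least the Coxeter number we also prove that $N+1$ is optimal among modules generated by their top component, and we find cohomology rings of flag varieties inside Zhu's algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra of type ADE, with rank $r$, root lattice $Q$, Coxeter number $h^\vee$, and set of positive roots $\Phi^+$. Put $N=|\Phi^+|$. For each integer $p\ge 2$ there is a vertex operator algebra $\W(p)_Q$, cut out of the lattice vertex algebra $V_{\sqrt pQ}$ by $r$ screening operators \cite{FT}, \cite{AM3}. For $Q=A_1$ it is the triplet algebra. These algebras are the basic higher rank examples in logarithmic conformal field theory, and one would like to know how large the Jordan blocks of $L(0)$ on their modules can be.

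A module has \emph{$L(0)$--nilpotent rank} $k$ if the nilpotent part $L(0)-L_{ss}(0)$ has vanishing $k$-th power and nonzero $(k-1)$-st power. In \cite[Conjecture 3.2(4)]{AM3}, Adamovi\'c and Milas proposed $r+1$ as the upper bound on this rank for $\W(p)_Q$. This value is correct for the triplet algebra \cite{NT}, and it matches the Jordan blocks found for symplectic fermions \cite{Abe}.

Explicit constructions have so far given small ranks. Modules of rank two were obtained in \cite{AM1}, \cite{NT}, \cite{AM3} by deforming lattice modules with one screening current; see also \cite{FFHST}. In \cite{AM2}, Adamovi\'c and Milas applied Li's operator $\Delta$ \cite{Li1} with two screening currents to a sum of four lattice modules, and reached rank three for $\W_{p,p'}$. Further modules of rank three appear in \cite{Na} for $\W_{p,p'}$ and in \cite{ACG} for affine $\mathfrak{sl}_3$. We know of no earlier construction of rank above three for $\W(p)_Q$.

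In this paper we work in higher rank. As in \cite{AM2}, we deform a direct sum of lattice modules by $\Delta$ and let screening currents tie the summands together, but there are two differences. First, $\Delta$ is applied to a Heisenberg current depending on a variable $x$ in the Cartan subalgebra, with one summand for each element of the Weyl group (Sections \ref{sec-def} and \ref{sec-glue}). Second, we use a screening current for every positive root, and not only for the simple ones. Each current gives a congruence between the summands along a hyperplane. In Section \ref{sec-log} these congruences produce the Jordan block.

Let $P$ be the weight lattice, $\theta$ the highest root and $\rho$ the Weyl vector. Set
$$
\mathcal A_p=\{\lambda\in P \text{ dominant}:(\lambda,\theta)\le p\},\qquad
h_\lambda=\frac{|\lambda|^2-(p-1)^2|\rho|^2}{2p}.
$$

\begin{theorem}\label{main1}
Let $p\ge2$ and $\lambda\in\mathcal A_p$. There is a $\W(p)_Q$--module $\overline{M_\lambda}$, with finite-dimensional generalized weight spaces and generated by one vector of lowest weight $h_\lambda$, whose $L(0)$--nilpotent rank is exactly
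$$
1+\#\{\alpha\in\Phi^+ : p\nmid(\alpha,\lambda)\}.
$$
\end{theorem}

\begin{corollary}\label{cor1}
For every $p\ge 2$, the algebra $\W(p)_Q$ has a module of $L(0)$--nilpotent rank $1+\#\{\alpha\in\Phi^+: p\nmid \hgt\alpha\}$. This number equals $N+1$ for $p\ge h^\vee$. It exceeds $r+1$ whenever $r\ge2$ and $(Q,p)\ne(A_2,2)$.
\end{corollary}

So the conjectured bound is false. In Section \ref{sec-zhu} we show that $N+1$ is the right bound for Zhu's algebra $A(\W(p)_Q)$. The simply connected group $G$ with Lie algebra $\g$ acts on $\W(p)_Q$ \cite{S1}. For a dominant weight $\nu$, let $\mathsf P_\nu\subset G$ be the corresponding parabolic subgroup.

\begin{theorem}\label{main2}
Assume $p\ge \max(2,h^\vee-1)$. The algebra $A(\W(p)_Q)^G$ is a finite product of local algebras $Z_\nu$, indexed by certain dominant weights $\nu\in P$.
\begin{itemize}
\item[(i)] Each $Z_\nu$ is a quotient of $H^*(G/\mathsf P_\nu,\C)$, and $[\omega]-h_\nu$ is the image of a class of degree two.
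\item[(ii)] Every dominant $\nu\in P$ with $(\nu,\theta)<p$ occurs, and then $Z_\nu\cong H^*(G/\mathsf P_\nu,\C)$.
\item[(iii)] Every $\Z_{\ge0}$-graded module generated by its top component has $L(0)$--nilpotent rank at most $N+1$. This bound is attained for $p\ge h^\vee$.
\end{itemize}
\end{theorem}

For $Q=A_1$, part (ii) recovers the two-dimensional ideals of Zhu's algebra found in \cite{AM4}. We do not prove an upper bound for modules that are not generated by their top component; see Conjecture \ref{conj}.

Two known facts point towards the number $N+1$. The characters of $\W(p)_Q$ involve theta series with polynomial coefficients of degree $N$ \cite{FT}, \cite{BM}, which suggests large Jordan blocks in view of \cite{Mi}. Also, coinvariant algebras occur in the center of the small quantum group \cite{BG}, whose representations are expected to match those of $\W(p)_Q$ (a conditional proof is in \cite{Le}). Our arguments use neither this correspondence nor $C_2$-cofiniteness.

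Several ideas are borrowed. Gluing deformed modules along reflection hyperplanes goes back to \cite{So} and \cite{AJS}. Families of twisted modules for these algebras are studied in \cite{FL}. The functional in Section \ref{sec-log} is modelled on the localization formula \cite{AB}, and the monodromy argument in Section \ref{sec-zhu} is a form of Verlinde's loop operator \cite{V}.

\section{The vertex algebra $\W(p)_Q$}\label{sec-w}

Identify the Cartan subalgebra $\h$ with $\h^*$ so that roots have square length $2$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $W$ the Weyl group with sign character $\epsilon$, and $T\subset G$ the maximal torus. Put $L=\sqrt p\,Q$. On $V_L=M(1)\otimes\C[L]$ we take the conformal vector
$$
\omega=\omega_{st}+\frac{p-1}{\sqrt p}\,\rho(-2)\one,
$$
where $\omega_{st}$ is the usual quadratic one. We write $Y(a,z)=\sum_n a_nz^{-n-1}$ and $o(a)=a_{\wt a-1}$. The vectors $e^{\sqrt p\alpha_i}$ and $e^{-\alpha_i/\sqrt p}$ have weight one, and
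\begin{center}\shadowbox{$\displaystyle
\W=\W(p)_Q=\bigcap_{i=1}^r \mathrm{Ker}_{V_L}\, e^{-\alpha_i/\sqrt p}_0 .$}
\end{center}

Vectors in $M(1)\otimes e^{\sqrt p\beta}$ are said to have \emph{charge} $\beta\in Q$. For $x\in\h$ put $\hat x=p^{-1/2}x(-1)\one$. Then $\hat x_0$ acts on vectors of charge $\beta$ by $(x,\beta)$.

For $\nu\in\h$ let $F_\nu$ be the Fock module with highest weight vector
$$
v_\nu=e^{(\nu+(p-1)\rho)/\sqrt p}.
$$
This vector has conformal weight $h_\nu$. For $\lambda\in P$,
$$
M_\lambda=\bigoplus_{\nu\in\lambda+pQ}F_\nu
$$
is an irreducible $V_L$--module with finite-dimensional weight spaces. For $a\in M(1)$ define a polynomial $f_a\in\C[\h]$ by $o(a)v_y=f_a(y)v_y$.

We rely on the following results of Sugimoto. We have composed his action of $G$ with a Chevalley involution.

\begin{theorem}[\cite{S1}, \cite{S2}]\label{sug}
Let $p\ge2$.
\begin{itemize}
\item[(1)] The group $G$ acts on $\W$ by automorphisms fixing $\omega$, and each weight space $\W_d$ is a finite-dimensional rational $G$-module. An element $x\in\h$ acts as $\hat x_0$, and the Chevalley generator $X_{\alpha_i}$ acts as $e^{\sqrt p\alpha_i}_0$.
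\item[(2)] Every irreducible $G$-module with highest weight in $Q$ occurs in $\W$.
\item[(3)] If $p\ge h^\vee-1$, then $\W$ is simple, and $\U=\W^G\subset M(1)$ is the universal principal $W$-algebra of level $p-h^\vee$ in its free field realization.
\end{itemize}
\end{theorem}

Only part (1) is needed for Theorem \ref{main1}. In Section \ref{sec-zhu} we also use the description of Zhu's algebra of the principal $W$-algebra \cite{Ar} (see also \cite{ACL}): the map $a\mapsto f_a$ induces an isomorphism
\begin{equation}\label{HC}
A(\U)\cong\C[\h]^W .
\end{equation}

\begin{lemma}\label{currents}
For each $\beta\in\Phi^+$ there is $u^\beta\in V_L$, of weight one and charge $\beta$, such that the root vector $X_\beta$ acts on $\W$ as $u^\beta_0$.
\end{lemma}

\begin{proof}
Each $X_\beta$ is a multiple of an iterated bracket of the $X_{\alpha_i}$, and $[u_0,u'_0]=(u_0u')_0$. If $u$ and $u'$ have weight one then so does $u_0u'$, and charges add.
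\end{proof}

\section{Deformed vertex operators}\label{sec-def}

Li's operator attached to $\hat x$ is $\Delta(\hat x,z)=z^{\hat x_0}\Delta^+(x,z)$, where
$$
\Delta^+(x,z)=\exp\Big(\sum_{n\ge1}\frac{\hat x_n}{-n}(-z)^{-n}\Big).
$$
For $a\in V_L$, the expression $\Delta^+(x,z)a$ is a polynomial in $x$ and $z^{-1}$. If $a$ has charge $\beta$, the commutator formula for the $\hat x_n$ gives (cf. \cite{Li1})
\begin{equation}\label{conjug}
\Delta^+(x,z_2)Y(a,z_0)=\Big(1+\frac{z_0}{z_2}\Big)^{(x,\beta)}Y\big(\Delta^+(x,z_2+z_0)a,z_0\big)\Delta^+(x,z_2).
\end{equation}
We leave out the factor $z^{\hat x_0}$ and define, on $M_\lambda$,
$$
Y^x(a,z)=Y(\Delta^+(x,z)a,z)=\sum_{n\in\Z}a^x_n z^{-n-1}\qquad(a\in V_L).
$$

\begin{lemma}\label{deformed}
Let $a,b\in V_L$, with $a$ homogeneous of charge $\beta$.
\begin{itemize}
\item[(1)] The operator $a^x_n$ is polynomial in $x$ and maps $F_\nu$ to $F_{\nu+p\beta}$. It has degree $\wt a-n-1$ for the original grading of $M_\lambda$.
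\item[(2)] For all $l,m,n\in\Z$,
\begin{multline}\label{borch}
\sum_{j\ge0}\binom{m-(x,\beta)}{j}(a_{l+j}b)^x_{m+n-j}\\
=\sum_{j\ge0}(-1)^j\binom lj\Big(a^x_{m+l-j}b^x_{n+j}-(-1)^lb^x_{n+l-j}a^x_{m+j}\Big).
\end{multline}
\item[(3)] The space $F_\nu$, with the operators $Y^x(a,z)$ for $a\in M(1)$, is the Fock module $F_{\nu+x}$. In particular,
$$
\omega^x_1=L(0)+\frac{(\nu,x)}{p}+\frac{|x|^2}{2p}\quad\text{on }F_\nu .
$$
\end{itemize}
\end{lemma}

\begin{proof}
The coefficient of $z^{-k}$ in $\Delta^+(x,z)a$ has weight $\wt a-k$ and charge $\beta$. This gives (1).

Apply the Jacobi identity on $M_\lambda$ to $\Delta^+(x,z_1)a$ and $\Delta^+(x,z_2)b$. By \eqref{conjug}, the iterate term equals
$$
z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big)\Big(1+\frac{z_0}{z_2}\Big)^{-(x,\beta)}Y^x(Y(a,z_0)b,z_2).
$$
Multiplying by $z_0^lz_1^mz_2^n$ and taking residues gives (2).

For $\beta=0$, formula \eqref{borch} is the usual Borcherds identity, so $Y^x$ makes $F_\nu$ an $M(1)$--module. For $u\in\h$ we have $Y^x(u(-1)\one,z)=u(z)+p^{-1/2}(x,u)z^{-1}$, and (3) follows.
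\end{proof}

The screening currents enter through the next result. Fix a weight space $U$ of $M_\lambda$, and integers $d_i,n_i$ with $\sum_{i=1}^s(d_i-n_i-1)=0$. For $y\in\h$ define a linear form on the $G$-module $\W_{d_1}\otimes\dots\otimes\W_{d_s}$ by
$$
\varphi_y(a^1\otimes\dots\otimes a^s)=\tr_U\big((a^1)^y_{n_1}\cdots(a^s)^y_{n_s}\big).
$$

\begin{proposition}\label{wall}
If $\beta$ is a root and $(y,\beta)=0$, then $\varphi_y$ is invariant under every element of $N_G(T)$ that represents the reflection $s_\beta$.
\end{proposition}

\begin{proof}
We may assume $\beta\in\Phi^+$. By Lemma \ref{deformed}(1), $\varphi_y$ vanishes on tensors of nonzero total charge. Hence it is $T$-invariant.

Take $a=u^\beta$ and $l=m=0$ in \eqref{borch}. Since $(y,\beta)=0$, only the term $j=0$ remains on the left, and we obtain
$$
[(u^\beta)^y_0,\,b^y_n]=(u^\beta_0b)^y_n=(X_\beta b)^y_n\qquad(b\in\W).
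$$
The operator $(u^\beta)^y_0$ has degree zero, so it preserves $U$. A commutator has trace zero, and therefore $X_\beta$ annihilates $\varphi_y$.

Thus $\varphi_y$ is a highest weight vector of weight zero in a finite-dimensional module for the subgroup $SL_2$ attached to $\beta$. It is therefore fixed by that subgroup. Together with $T$, this subgroup generates a group containing every representative of $s_\beta$.
\end{proof}

\section{Gluing the deformed modules}\label{sec-glue}

From now on $\lambda\in\mathcal A_p$. Put
$$
\Phi_\lambda=\{\alpha\in\Phi: p\mid(\alpha,\lambda)\},\qquad \Phi_\lambda^+=\Phi_\lambda\cap\Phi^+ .
$$
Let $\widetilde W_\lambda$ be the Weyl group of the root system $\Phi_\lambda$. It contains the stabilizer $W_\lambda$ of $\lambda$ in $W$, and the two groups agree if $(\lambda,\theta)<p$.

\begin{lemma}\label{top}
The lowest weight of $M_\lambda$ is $h_\lambda$. The lowest weight space $U$ has the basis $\{v_\nu:\nu\in\widetilde W_\lambda\lambda\}$.
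\end{lemma}

\begin{proof}
Let $\nu$ have minimal length in $\lambda+pQ$. Comparing $\nu$ with $\nu\pm p\alpha$ shows that $|(\nu,\alpha)|\le p$ for every root $\alpha$. So the dominant conjugate of $\nu$ lies in $\mathcal A_p$.

The closed alcove is a fundamental domain for $W\ltimes pQ$, and point stabilizers in this group are generated by reflections \cite[\S4.8]{Hum}. The first fact gives $\nu=w\lambda$ for some $w\in W$. Since $w\lambda\in\lambda+pQ$, the second gives $w\in\widetilde W_\lambda$. Conversely, $\widetilde W_\lambda$ preserves both lengths and the coset $\lambda+pQ$.
\end{proof}

Write $M_\lambda(n)$ for the space of weight $h_\lambda+n$, so that $M_\lambda=\bigoplus_{n\in\Z_{\ge0}}M_\lambda(n)$ and $U=M_\lambda(0)$. Let $S=\C[\h]$, and let $\m\subset S$ be the ideal of polynomials vanishing at $0$. Consider the graded $S$-module
$$
\mathcal H=\bigoplus_{w\in W}\Hom(U,M_\lambda)\otimes S .
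$$
Its elements are families $\xi=(\xi_w(x))_{w\in W}$. Choose a representative $\dot w\in N_G(T)$ of each $w\in W$. For $a\in\W$ and $n\in\Z$, define an $S$-linear operator $a_n$ on $\mathcal H$ by
\begin{center}\shadowbox{$
(a_n\xi)_w(x)=(\dot wa)^{wx}_n\circ\xi_w(x).$}
\end{center}
Let $\iota\in\mathcal H$ be the family all of whose components are the inclusion $U\subset M_\lambda$. Let $\M_\lambda\subset\mathcal H$ be the $S$-span of the vectors $a^1_{n_1}\cdots a^s_{n_s}\iota$, where $s\ge0$ and $a^i\in\W$. It is graded: $\M_\lambda=\bigoplus_{n\ge0}\M_\lambda(n)$.

\begin{proposition}\label{module}
The quotient $\M_\lambda/\m\M_\lambda$ is a $\W$--module generated by the image of $\iota$. Its component of degree $n$ is finite-dimensional, and $L(0)-h_\lambda-n$ is nilpotent on it.
\end{proposition}

\begin{proof}
If $a$ has charge $\beta$, then $\dot wa$ has charge $w\beta$, and $(wx,w\beta)=(x,\beta)$. Since $\dot w$ is an automorphism of $\W$, the operators $a_n$ satisfy \eqref{borch} on every summand of $\mathcal H$ with the same coefficients. So they satisfy it on $\M_\lambda$. We have
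$$
\binom{m-(x,\beta)}{j}\equiv\binom mj \pmod\m ,
$$
so the usual Borcherds identity holds on $\M_\lambda/\m\M_\lambda$. The vacuum axiom is clear, and truncation follows from the grading.

Each $\M_\lambda(n)$ is a submodule of a finitely generated $S$-module, so its quotient by $\m$ is finite-dimensional. By Lemma \ref{deformed}(3), the operator $\omega_1-h_\lambda-n$ is diagonal on the degree $n$ part of $\mathcal H$, with entries in $\m$. It thus satisfies a monic polynomial whose other coefficients lie in $\m$. Hence it is nilpotent on $\M_\lambda(n)/\m\M_\lambda(n)$.
\end{proof}

\begin{remark}
It matters that we reduce $\M_\lambda$ modulo $\m$, and not $\mathcal H$. On $\mathcal H/\m\mathcal H$ the operator $L(0)$ is semisimple.
\end{remark}

\section{Logarithmic $\W(p)_Q$--modules}\label{sec-log}

We detect the Jordan block with a linear form. Set
$$
\pi(x)=\prod_{\alpha\in\Phi^+}(\alpha,x),\qquad
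g_\lambda(x)=\prod_{\alpha\in\Phi_\lambda^+}(\alpha,x),\qquad
k=N-|\Phi_\lambda^+| .
$$

\begin{lemma}\label{divisible}
For every $\xi\in\M_\lambda(0)$, the polynomial
$$
D_\xi(x)=\sum_{w\in W}\epsilon(w)\,g_\lambda(wx)\,\tr_U\xi_w(x)
$$
is divisible by $\pi(x)$.
\end{lemma}

\begin{proof}
By $S$-linearity we may take $\xi=a^1_{n_1}\cdots a^s_{n_s}\iota$, with the $a^i$ homogeneous and total degree zero. Put $\mathbf a=a^1\otimes\dots\otimes a^s$. Then $\tr_U\xi_w(x)=\varphi_{wx}(\dot w\mathbf a)$.

Suppose $(\alpha,x)=0$ for a root $\alpha$. Fix $w$ and put $y=wx=ws_\alpha x$. The chosen representative of $ws_\alpha$ has the form $\sigma\dot w$, where $\sigma$ represents $s_{w\alpha}$. Since $(y,w\alpha)=0$, Proposition \ref{wall} gives $\varphi_y(\sigma\dot w\mathbf a)=\varphi_y(\dot w\mathbf a)$. So the terms indexed by $w$ and $ws_\alpha$ cancel. Therefore $D_\xi$ vanishes on all $N$ root hyperplanes.
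\end{proof}

Define
$$
\tau(\xi)=(D_\xi/\pi)(0)\qquad(\xi\in\M_\lambda(0)),
$$
and extend $\tau$ by zero to the components of positive degree. Since $D_{f\xi}=fD_\xi$ for $f\in S$, the form $\tau$ descends to $\M_\lambda/\m\M_\lambda$.

We define $\overline{M_\lambda}$ to be the quotient of $\M_\lambda/\m\M_\lambda$ by the largest $\W$--submodule on which $\tau$ vanishes. That submodule is $L(0)$-stable, and hence graded.

For $f\in S$ put
$$
\la f\ra=\Big(\pi(x)^{-1}\sum_{w\in W}\epsilon(w)f(wx)\Big)\Big|_{x=0}.
$$
This number depends only on the degree $N$ part of $f$, and $\la f\circ w\ra=\epsilon(w)\la f\ra$. We regard weights as linear forms on $\h$.

\begin{lemma}\label{positive}
We have $\la g_\lambda\lambda^k\ra>0$.
\end{lemma}

\begin{proof}
Let $\Psi=\{\alpha\in\Phi:0<(\alpha,\lambda)<p\}$. This set equals $\Phi^+\setminus\Phi_\lambda$, has $k$ elements, and is $W_\lambda$-stable. Since $\pi(wx)=\epsilon(w)\pi(x)$,
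\begin{equation}\label{locsum}
\la g_\lambda\lambda^k\ra=|W_\lambda|\sum_{w\in W/W_\lambda}\frac{(w\lambda,x)^k}{\prod_{\alpha\in\Psi}(w\alpha,x)} .
\end{equation}

The roots of $\mathsf P_\lambda$ are those with $(\alpha,\lambda)\ge0$. So
$$
\mathfrak q=\h\oplus\bigoplus_{(\alpha,\lambda)>-p}\g_\alpha
$$
is $\mathsf P_\lambda$-stable. On $G/\mathsf P_\lambda$ consider the bundle $\mathcal E=G\times_{\mathsf P_\lambda}(\g/\mathfrak q)$, and the ample line bundle $\mathcal L$ whose fibre at the base point has weight $-\lambda$. At the fixed point $w$, the tangent weights are the $-w\alpha$ with $(\alpha,\lambda)>0$. The weights of $\mathcal E$ there are the $-w\alpha$ with $(\alpha,\lambda)=p$. By the localization formula \cite{AB}, the sum in \eqref{locsum} equals
$$
\int_{G/\mathsf P_\lambda}c_1(\mathcal L)^k\,c_{\mathrm{top}}(\mathcal E).
$$

The bundle $\mathcal E$ is generated by the global sections coming from $\g$. Hence the zero scheme of a general such section is smooth of pure dimension $k$, or empty. (It is a Hessenberg variety \cite{DPS}.) It is not empty, because every element of $\g$ is conjugate to an element of the Borel subalgebra contained in $\mathfrak q$. The integral is the degree of this scheme with respect to $\mathcal L$, so it is positive.
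\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $\xi^{(j)}=(\omega_1-h_\lambda)^j\iota$. By Lemmas \ref{deformed}(3) and \ref{top}, the component $\xi^{(j)}_w(x)$ is diagonal on $U$, with entries
$$
\Big(\frac{(\nu,wx)}{p}+\frac{|x|^2}{2p}\Big)^j,\qquad \nu\in\widetilde W_\lambda\lambda .
$$
Since $g_\lambda$ has degree $N-k$, this gives
$$
\tau(\xi^{(k)})=p^{-k}\sum_{\nu\in\widetilde W_\lambda\lambda}\la g_\lambda\nu^k\ra .
$$
For $u\in\widetilde W_\lambda$ we have $g_\lambda\circ u=\epsilon(u)g_\lambda$, so $\la g_\lambda\,(u\lambda)^k\ra=\la g_\lambda\lambda^k\ra$. Lemma \ref{positive} now shows that $\tau(\xi^{(k)})>0$. Thus $(L(0)-h_\lambda)^k\iota$ is nonzero in $\overline{M_\lambda}$.

Next, all entries of $\xi^{(k+1)}$ lie in $\m^{k+1}$. The operators $a_n$ are $S$-linear on $\mathcal H$, so the same holds for every vector $\xi$ obtained by applying them to $\xi^{(k+1)}$. If such a $\xi$ has degree zero, then $D_\xi\in\m^{N+1}$ and $\tau(\xi)=0$. So $\tau$ vanishes on the submodule generated by $\xi^{(k+1)}$, and $\xi^{(k+1)}=0$ in $\overline{M_\lambda}$.

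The nilpotent part of $L(0)$ commutes with all vertex operators, and $\iota$ generates $\overline{M_\lambda}$. Hence the nilpotent rank is exactly $k+1$. The remaining assertions follow from Proposition \ref{module}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take the element $\lambda\in\mathcal A_p$ conjugate to $\rho$ under $W\ltimes pQ$. Then $|\Phi_\lambda^+|$ is the number of positive roots whose height is divisible by $p$. There are no such roots when $p\ge h^\vee$.

The $r$ simple roots always contribute to the count in the statement. If $p\ge3$ and $r\ge2$, a root of height two contributes as well. If $p=2$ and $r\ge3$, a root of height three does.
\end{proof}

\section{Zhu's algebra and the upper bound}\label{sec-zhu}

In this section $p\ge\max(2,h^\vee-1)$. Since $G$ is reductive, $A(\W)^G$ is the image of $A(\U)$. By \eqref{HC},
$$
A(\W)^G=\C[\h]^W/I_0
$$
for some ideal $I_0$, and $[\omega]$ is the class of the function $y\mapsto h_y$. We obtain relations in $A(\W)^G$ from the monodromy of two-point functions.

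\begin{lemma}\label{twopoint}
Let $a,b\in V_L$ be homogeneous, of charges $\kappa$ and $-\kappa$. Then
$$
\sum_{n}f_{a_nb}(y)\,z^{-n-1}=(1+z)^{(\kappa,y)}R(z,y)
$$
for some $R\in\C[\h][z^{\pm1},(1+z)^{-1}]$, with both sides expanded at $z=0$.
\end{lemma}

\begin{proof}
Let $\one^*:M(1)\to\C$ be the coefficient of $\one$, and put $x=y+(p-1)\rho$. Apply Lemma \ref{deformed}(3) to $M(1)=F_{-(p-1)\rho}$. For $c\in M(1)$ it gives
$$
f_c(y)=\one^*\big(Y^x(c,1)\one\big)=\one^*\big(\Delta^+(x,1)c\big).
$$
By \eqref{conjug}, the series in the statement therefore equals
$$
(1+z)^{(\kappa,x)}\;\one^*\big(Y(\Delta^+(x,1+z)a,z)\,\Delta^+(x,1)b\big).
$$
For homogeneous $a',b'$, the series $\one^*(Y(a',z)b')$ is a monomial in $z$. So the second factor lies in $\C[\h][z^{\pm1},(1+z)^{-1}]$. Finally, $(\kappa,x)-(\kappa,y)$ is an integer.
\end{proof}

\begin{proposition}\label{loop}
Let $I\supset I_0$ be an ideal of finite codimension in $\C[\h]^W$, and put $B=\C[\h]/I\C[\h]$. Let $E$ be an irreducible $G$-module with highest weight in $Q$, and let $\kappa_1,\dots,\kappa_m$ be its weights, with multiplicity. Then, in the finite-dimensional algebra $B$,
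\begin{equation}\label{charrel}
\sum_{j=1}^m e^{2\pi i(\kappa_j,y)}=m .
\end{equation}
\end{proposition}

\begin{proof}
A nontrivial irreducible $G$-submodule of $\W$ contains a vector of charge $-\mu$ with $\mu\ne0$ dominant. Such a vector has weight at least $\frac p2|\mu|^2+(p-1)(\mu,\rho)>1$. Also $\U_0=\C\one$ and $\U_1=0$. So $\W$ is of CFT type and $\W_1=0$. By \cite{Li2}, $\W$ has a unique invariant bilinear form with $(\one,\one)=1$. This form is $G$-invariant by uniqueness, and it is nondegenerate because $\W$ is simple.

By Theorem \ref{sug}(2), $E$ occurs in some $\W_d$. Take $d$ minimal, and let $a^1,\dots,a^m$ be a basis of a copy of $E$ in $\W_d$, with $a^j$ of charge $\kappa_j$. Minimality gives $L(1)a^j=0$. Hence
$$
a^j_{2d-1}b=(-1)^d(a^j,b)\one\qquad(b\in\W_d).
$$
So there is a copy of $E^*$ in $\W_d$ with a basis $b^1,\dots,b^m$ such that $a^j_{2d-1}b^l=\delta_{jl}\one$. The tensor $\sum_ja^j\otimes b^j$ is $G$-invariant, and $b^j$ has charge $-\kappa_j$. Therefore
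$$
c(z)=z^{2d}(1+z)^d\sum_{j}Y(a^j,z)b^j
$$
is a power series with coefficients in $\U$.

By \cite[Lemma 2.1.2]{Z}, the vector $\Res_z z^{-2-n}(1+z)^dY(a^j,z)b^j$ maps to zero in $A(\W)$ for all $n\ge0$. So the coefficients of $z^l$ in $c(z)$ map to zero for $l>2d$. Apply $c\mapsto f_c$ to each coefficient and reduce modulo $I\C[\h]$. We obtain a \emph{polynomial} $F(z)\in B[z]$.

On the other hand, Lemma \ref{twopoint} gives
$$
F(z)=\sum_{j=1}^m e^{(\kappa_j,y)\log(1+z)}R_j(z,y).
$$
Here each $R_j$ lies in $\C[\h][z,(1+z)^{-1}]$ and satisfies $R_j(0,y)=1$, because $z^{2d}Y(a^j,z)b^j\in\one+z\W[[z]]$. This is an identity between $B$-valued analytic functions near $z=0$, so it persists under analytic continuation in $\C\setminus\{-1\}$.

Continue once around $z=-1$ and evaluate at $z=0$. The left side returns to $F(0)=m$. The right side becomes $\sum_je^{2\pi i(\kappa_j,y)}$.
\end{proof}

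Let $C=S/S^W_+S$ be the coinvariant algebra, where $S^W_+=S^W\cap\m$. Recall that $\m^{N+1}C=0$. By Borel's theorem, $C^{W_\nu}\cong H^*(G/\mathsf P_\nu,\C)$ for dominant $\nu$, with linear forms in cohomological degree two.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $I$ and $B$ be as in Proposition \ref{loop}. Write $B=\prod_\nu B_\nu$ as a product of local algebras, indexed by finitely many points $\nu\in\h$.

The characters in \eqref{charrel} span $\C[Q]^W$, which separates $W$-orbits in the adjoint torus. So $e^{2\pi i\nu}$ is the identity of that torus, that is, $\nu\in P$. Taking $I$ maximal shows that the zero set of $I_0$ is countable. An algebraic set that is countable is finite, so $I_0$ has finite codimension. From now on we take $I=I_0$.

\smallskip
(i) Use the coordinate $x=y-\nu$ on $B_\nu$, and choose $n\ge1$ with $\m^nB_\nu=0$. Regard elements of $\C[Q]$ as functions of $x$ through $\kappa\mapsto e^{2\pi i(\kappa,x)}$. Since $\nu\in P$, relation \eqref{charrel} says that every element of $\C[Q]^W$ vanishing at $x=0$ is zero in $B_\nu$.

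Let $f\in S^W_+$. Some element of $\C[Q]$ has the same Taylor expansion as $f$ modulo $\m^n$. After averaging over $W$ we may take it to be invariant. Hence $f=0$ in $B_\nu$. So $B_\nu$ is a $W_\nu$-equivariant quotient of $C$, and
$$
A(\W)^G=B^W=\prod_{\nu\ \mathrm{dominant}}Z_\nu,\qquad Z_\nu=B_\nu^{W_\nu},
$$
with $Z_\nu$ a quotient of $C^{W_\nu}$. Since $|x|^2=0$ in $C$, the component of $[\omega]$ in $Z_\nu$ is $h_\nu+(\nu,x)/p$.

\smallskip
(ii) Let $\lambda\in P$ be dominant with $(\lambda,\theta)<p$. The homomorphism
$$
\psi:\C[\h]^W\to C^{W_\lambda},\qquad f\mapsto f(\lambda+x),
$$
is surjective. To see this, prescribe a jet at $\lambda$ and the zero jet at the other points of $W\lambda$, and average over $W$.

By Lemma \ref{top}, $U=\mathbb Cv_\lambda$. For $a\in\U$ we have $\dot wa=a$, so Lemma \ref{deformed}(3) gives $(o(a)\iota)_w=f_a(\lambda+wx)$. Hence
$$
\tau(o(a)\iota)=\la g_\lambda\,\psi(f_a)\ra .
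$$
The right side makes sense because $\la\,\cdot\,\ra$ vanishes on $S^W_+S$. The top component of $\overline{M_\lambda}$ is an $A(\W)$-module, so the left side is zero when $f_a\in I_0$.

Since $I_0$ is an ideal and $\psi$ is onto, we get $\la g_\lambda\,\psi(f)\,c\ra=0$ for all $f\in I_0$ and $c\in C^{W_\lambda}$. By the localization formula, $c\mapsto\la g_\lambda c\ra$ is a nonzero multiple of integration over $G/\mathsf P_\lambda$. Poincar\'e duality then gives $\psi(I_0)=0$. So $\lambda$ occurs, and $Z_\lambda$ maps onto $C^{W_\lambda}$. By (i), this map is an isomorphism.

\smallskip
(iii) By (i), $([\omega]-h_\nu)^{N+1}=0$ in each $Z_\nu$. So $L(0)$ has Jordan blocks of size at most $N+1$ on the top component of any $\Z_{\ge0}$-graded module. If the top component generates the module, then $L(0)$ is locally finite and its nilpotent part is a module endomorphism. The bound therefore holds on the whole module. For $p\ge h^\vee$ it is attained by $\overline{M_\rho}$.
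\end{proof}

\section{The $\W(3)_{A_2}$-algebra and other examples}

Take $Q=A_2$ and $p=3$, so that the central charge is $-30$. For $\lambda=\rho$ we have $h_\rho=-1$, $g_\rho=1$ and $k=3$. The Weyl denominator formula gives $\sum_w\epsilon(w)(\rho,wx)^3=6\pi(x)$. Hence
$$
\tau\big((L(0)+1)^3\iota\big)=\frac{6}{27}\ne0 ,
$$
and $\overline{M_\rho}$ has nilpotent rank four. The factor $Z_\rho$ of $A(\W)^G$ is the six-dimensional cohomology ring of the flag variety of $SL_3$. The element $[\omega]+1$ acts on it as multiplication by $\rho/3$. By the hard Lefschetz theorem, its Jordan blocks have sizes four and two.

The table compares the bound $r+1$ with the ranks given by Corollary \ref{cor1}.
\begin{center}
\begin{tabular}{l|ccccccc}
$Q$ & $A_1$ & $A_2$ & $A_3$ & $D_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$r+1$ & 2 & 3 & 4 & 5 & 7 & 8 & 9\\
$p=2$ & 2 & 3 & 5 & 9 & 21 & 36 & 65\\
$p\ge h^\vee$ & 2 & 4 & 7 & 13 & 37 & 64 & 121
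\end{tabular}
\end{center}

Theorem \ref{main2} covers only modules generated by their top component, and only $p\ge h^\vee-1$. We expect that these restrictions can be removed, and we propose the following replacement for the bound of \cite{AM3}.

\begin{conjecture}\label{conj}
For every $p\ge2$, each finitely generated $\Z_{\ge0}$-graded $\W(p)_Q$--module has $L(0)$--nilpotent rank at most $1+\#\{\alpha\in\Phi^+:p\nmid\hgt\alpha\}$.
\end{conjecture}

\end{document}
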